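\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Kernel polynomials and the zeros of optimal approximants in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $f$ in the Hardy space $H^p$, $1<p<\infty$, with $f(0)\neq0$, its optimal polynomial approximant $q_n$ minimizes $\|1-qf\|_p$ among the polynomials $q$ of degree at most $n$. For $p=2$ it is a Christoffel--Darboux kernel and has no zeros in the closed unit disk. It has been an open question whether $q_n$ is free of zeros in the disk also for $p\neq 2$. We show that the answer is negative for every $p\neq2$ and every $n\geq1$, even when $f$ is a polynomial with no zeros in the closed disk.

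We then study the radius $\rho_p$ of the largest disk about the origin in which no optimal approximant vanishes. We prove that $\rho_p\geq 2\sqrt{p-1}/p$, that $1-\rho_p$ is comparable to $(1-2/p)^2$, and that $\rho_p\sim\sqrt{(\log p)/p}$ as $p\to\infty$. The proofs treat $q_n$ as a kernel polynomial of a complex measure whose density takes values in a sector.

For $p=4$ the problem is solved exactly: a point $w$ is a zero of some optimal approximant if and only if $|w|>\sqrt{7/8}$. We close with explicit examples.
\end{abstract}

\noindent Keywords: Optimal polynomial approximants, Hardy spaces, kernel polynomials, Christoffel transformation, zeros of polynomials.

\section{Introduction}\label{sec:intro}

Let $\D$ be the open unit disk, $\T$ the unit circle, $m$ the normalized Lebesgue measure on $\T$, and $\PP_n$ the space of polynomials of degree at most $n$. Throughout, $1<p<\infty$, and $H^p$ is the Hardy space of $\D$ with norm $\|f\|_p=(\int|f|^p\,dm)^{1/p}$. For $f\in H^p$ with $f(0)\neq0$, strict convexity shows that there is exactly one $q_n=q_n[f]\in\PP_n$ such that
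\[
\|1-q_nf\|_p=\min_{q\in\PP_n}\|1-qf\|_p .
\]
It is called the \emph{optimal polynomial approximant}, or OPA, of degree $n$ to $1/f$. With $r=1-q_nf$, it is characterized by the relations
\begin{equation}\label{orth}
\int |r|^{p-2}\,\overline r\;Pf\,dm=0,\qquad P\in\PP_n .
\end{equation}
The zero polynomial does not satisfy \eqref{orth}. Hence $|r(0)|\leq\|r\|_p<1$, and so $q_n(0)\neq0$.

For $p=2$ these polynomials are the least squares inverses of digital filter design, and they are also used in the study of cyclic vectors; see the survey \cite{BC}. In this case
\[
q_n(z)=\overline{f(0)}\,K_n(z,0;\mu),\qquad d\mu=|f|^2\,dm,
\]
where $K_n$ is the Christoffel--Darboux kernel of $\mu$. The classical theorem on the zeros of orthogonal polynomials on the unit circle \cite{Simon} then shows that $q_n$ does not vanish in $\overline\D$; see \cite{BKLSS1}. This property is what makes the corresponding filter stable. It fails in the Bergman space \cite{BKLSS1,BKLSS2} and in the spaces of power series with coefficients in $\ell^p$, $p\neq2$ \cite{CRS}.

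The theory in $H^p$ was begun by Centner \cite{Ce} and developed in \cite{CCF,CF,BCFKMM}. A question running through these papers is whether an OPA in $H^p$, $p\neq2$, can vanish in the unit disk. The partial results known to us all point towards a negative answer. Centner, Cheng and Felder \cite{CCF} found a zero-free disk depending only on $p$ when $f$ is inner or $p$ is an even integer. In \cite{BCFKMM} it is shown that, for fixed $f$, the zeros leave every compact subset of $\D$ as $n\to\infty$. In this paper we show that zeros in $\D$ do occur for every $p\neq 2$, and we estimate how far inside they can lie.

\begin{definition}
We denote by $\Z_p$ the set of all zeros of the polynomials $q_n[f]$, where $n\geq1$, $f\in H^p$ and $f(0)\neq0$. We write $\rho_p=\inf\{|w|:w\in\Z_p\}$.
\end{definition}

Thus $\Z_2=\{|w|>1\}$ and $\rho_2=1$. For $b>0$ put
\begin{equation}\label{defT}
T_p(b)=\kappa_p\int_0^b(1+s^2)^{p/2-1}\,ds,\qquad
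\kappa_p=\frac{2\,\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(p/2)},
\end{equation}
and
\begin{equation}\label{defR}
R_p(b)=\frac{1+b\,T_p(b)}{\sqrt{(1+b^2)(1+T_p(b)^2)}}=\cos\big(\arctan T_p(b)-\arctan b\big).
\end{equation}
Since $\Gamma'/\Gamma$ is strictly increasing, $T_p(b)$ has a positive derivative with respect to $p$. Also $T_2(b)=b$. Therefore $R_p(b)<1$ whenever $p\neq2$.

\begin{theo}\label{thm:inside}
Let $p\neq2$, $n\geq1$ and $b>0$. For every $w\in\C$ with $|w|>R_p(b)$ there is a polynomial $f$, with no zeros in $\overline\D$, such that $q_n[f](w)=0$. In particular, $\rho_p<1$.
\end{theo}

In the opposite direction, there is an explicit zero-free disk valid for all $f$ and $n$.

\begin{theo}\label{thm:disk}
If $p\neq2$ and $w\in\Z_p$, then $|w|>2\sqrt{p-1}/p$.
\end{theo}

The next result describes $\rho_p$ near $p=2$ and at both ends of the range.

\begin{theo}\label{thm:asymp}
There is an absolute constant $c>0$ such that
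\begin{enumerate}
\item[i)] $c\,(1-2/p)^2\leq1-\rho_p\leq(1-2/p)^2$ for $1<p<\infty$;
\item[ii)] $\rho_p\geq c$ for $1<p\leq2$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[iii)] $\displaystyle\lim_{p\to\infty}\rho_p\,\sqrt{p/\log p}=1$.
\end{enumerate}
\end{theo}

In one case the set of zeros can be found exactly.

\begin{theo}\label{thm:four}
We have $\Z_4=\{w\in\C:|w|>\sqrt{7/8}\}$. For every $n\geq1$, each point of this set is a zero of $q_n[f]$ for some polynomial $f$ with no zeros in $\overline\D$.
\end{theo}

\begin{remark}
We have not found the exact value of $\rho_p$ for any $p$ other than $2$ and $4$.
\end{remark}

The method comes from the work of Bracciali, Mart\'inez-Finkelshtein, Sri Ranga and Veronese \cite{BMRV} on the Christoffel formula for kernels. They identify a kernel polynomial by orthogonality with respect to the complex measure $(1-\overline w\zeta)\,d\mu(\zeta)$, and they follow this relation when $\mu$ is multiplied by a non-negative polynomial factor. Degenerate cases are then excluded because the integral of a non-negative function against $(1-\overline w\zeta)\,d\mu$ cannot vanish when $|w|<1$, unless the function does \cite[Lemmas 2.1 and 2.2]{BMRV}. This positivity is also behind the classical theorem on zeros quoted above.

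To use this idea in $H^p$ we let the measure depend on the approximant and take complex values:
\[
d\mu=\frac{1-|r|^{p-2}\,\overline r}{1-\overline r}\,|f|^2\,dm .
\]
Then \eqref{orth} becomes the reproducing property $\int P\,\overline{q_n}\,d\mu=f(0)P(0)$, $P\in\PP_n$. If $q_n=(z-w)s$, the choice $P=zs$ gives
\begin{equation}\label{christoffel}
\int(1-\overline w\zeta)\,|s(\zeta)|^2\,d\mu(\zeta)=0 .
\end{equation}
This is the identity excluded in \cite{BMRV}, written for the Christoffel transform $|s|^2d\mu$. Here the density of $\mu$ is not positive, but it lies in a sector, and the opening of the sector limits $|w|$. Conversely, we show that the kernels of certain discrete complex measures are limits of OPAs, and this produces zeros in $\D$.

Theorems \ref{thm:inside}--\ref{thm:asymp} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:four} is devoted to the case $p=4$. Section~\ref{sec:examples} contains three examples, among them an explicit family of rational functions for which the radius $\sqrt{7/8}$ is approached.

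\section{Proof of the bounds for the zeros}\label{sec:proofs}

We begin with the density that appears in \eqref{christoffel}. For $k\in\C$ let
\begin{equation}\label{defQ}
Q(k)=\big(|1+k|^{p-2}(1+\overline k)-1\big)\,k,\qquad \Psi(k)=|1+k|^p-1-p\Re k ,
\end{equation}
with $Q(-1)=1$. The function $\Psi$ is strictly convex, both $Q$ and $\Psi$ are $O(|k|^2)$ on bounded sets, and
\begin{equation}\label{dPsi}
\frac{d}{dt}\Big|_{t=0}\Psi\big((1+t\tau)k\big)=p\Re\big(\tau Q(k)\big),\qquad \tau\in\C,\quad t\in\R .
\end{equation}
The following inequality is known from the theory of Markov semigroups \cite{LP}. We include the short proof.

\begin{lema}\label{lem:sector}
If $k\neq0$, then $Q(k)\neq0$ and $|\arg Q(k)|\leq\arcsin|1-2/p|$.
\end{lema}

\begin{proof}
Put $u=1+tk$. Since $p>1$, the function $t\mapsto|u|^{p-2}\overline u$ is absolutely continuous on $[0,1]$. Integrating its derivative we get
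\[
Q(k)=|k|^2\int_0^1|u|^{p-2}\Big(\frac p2+\frac{p-2}{2}\,\frac{\overline u\,k}{u\,\overline k}\Big)\,dt .
\]
The expression in parentheses lies on the circle with center $p/2$ and radius $|p-2|/2$. This circle is contained in the open right half-plane and in the stated sector.
\end{proof}

Replacing $f(z)$ by $f(e^{i\phi}z)$ replaces $q_n(z)$ by $q_n(e^{i\phi}z)$. So $\Z_p$ is invariant under rotations, and it does not contain $0$. It is therefore enough to study positive zeros. For them, \eqref{christoffel} takes the following form.

\begin{lema}\label{lem:identity}
Let $w\in\Z_p$, $0<w<1$. Then there is $k\in H^p$, $k\not\equiv0$, with $k(0)=0$ and
\begin{equation}\label{identity}
\int\frac{Q(k(\zeta))}{1+w\zeta}\,dm(\zeta)=0 .
\end{equation}
\end{lema}

\begin{proof}
Let $q_n[f]=(z-w)s$ and $h=-q_nf$, so that $r=1+h$. Take $P=zs$ in \eqref{orth} and subtract $\int Pf\,dm=0$. Since $Pf=-zh/(z-w)$, the result is
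\[
\int\frac{Q(h(z))}{1-w\overline z}\,dm(z)=0 .
\]
Now substitute $z=(\zeta+w)/(1+w\zeta)$ and put $k(\zeta)=h(z)$. Then $k\in H^p$ and $k(0)=h(w)=0$. On $\T$,
\[
dm(z)=\frac{1-w^2}{|1+w\zeta|^2}\,dm(\zeta),\qquad 1-w\overline z=\frac{1-w^2}{1+w\overline\zeta},
\]
which gives \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Suppose that $w\in\Z_p$ and $0<w\leq2\sqrt{p-1}/p$. Then $w<1$ and
\[
\arcsin w+\arcsin|1-2/p|\leq\pi/2 .
\]
We have $|\arg(1+w\zeta)|<\arcsin w$ at all but two points of $\T$. The function $k$ of Lemma~\ref{lem:identity} is non-zero a.e. By Lemma~\ref{lem:sector}, the integrand in \eqref{identity} has positive real part a.e., which is impossible.
\end{proof}

We now turn to the construction of zeros. We use a standard fact: if finite convex functions $F_j$ on a finite-dimensional space converge pointwise to a strictly convex function $F$ with minimizer $q$, then any minimizers of the $F_j$ converge to $q$. Indeed, the convergence is locally uniform \cite[Theorem 10.8]{Ro}. So, for large $j$, the values of $F_j$ on a given small sphere about $q$ exceed $F_j(q)$, and convexity forces the minimizers inside that sphere. In particular, $q_n[f]$ depends continuously on $f\in H^p$, $f(0)\neq 0$.

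\begin{lema}\label{lem:dilate}
Let $q_n[f](w_0)=0$ and $|w|\geq|w_0|$. Then there is $\tau\in\overline\D$ such that the OPA of degree $n$ of the function $f(\tau z)$ vanishes at $w$.
\end{lema}

\begin{proof}
For $0\leq t\leq1$ let $q^t$ be the OPA of degree $n$ of $f(tz)$. Let $\varrho(t)$ be the largest modulus of a zero of the monic polynomial $z^nq^t(1/z)/q^t(0)$. Then $\varrho$ is continuous and $\varrho(1)\geq1/|w_0|$. Also $\varrho(0)=0$, because $q^0$ is constant. Hence $\varrho(t)=1/|w|$ for some $t$, and a rotation completes the proof.
\end{proof}

For $A\in\C$ define
\begin{equation}\label{defLambda}
\Lambda(A)=\frac1\pi\int_\R Q\Big(\frac{A}{1-ix}\Big)\,dx .
\end{equation}
By Lemma~\ref{lem:sector}, $\Re\Lambda(A)>0$ for $A\neq0$. Clearly $\Lambda(\overline A)=\overline{\Lambda(A)}$, and $\Lambda(A)\to0$ as $A\to0$.

Fix distinct points $\xi_0,\dots,\xi_n\in\T$ and non-zero numbers $A_0,\dots,A_n$. Write $\Lambda_l=\Lambda(A_l)$ and
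\begin{equation}\label{defq}
\Pi(z)=\prod_{l=0}^n(1-\overline{\xi_l}z),\qquad \Pi_l(z)=\frac{\Pi(z)}{1-\overline{\xi_l}z},\qquad q=\sum_{l=0}^n\Lambda_l\,\Pi_l\in\PP_n .
\end{equation}
Then $q(\xi_l)=\Lambda_l\Pi_l(\xi_l)\neq0$. Since $\Pi_l(0)=1$, Lagrange interpolation gives
\begin{equation}\label{reproducing}
\sum_{l=0}^n\Lambda_l\,\frac{P(\xi_l)}{q(\xi_l)}=P(0),\qquad P\in\PP_n .
\end{equation}
In other words, $q$ is the kernel at the origin of the complex measure with masses $\Lambda_l|q(\xi_l)|^{-2}$ at the points $\xi_l$.

\begin{prop}\label{prop:limit}
With the notation \eqref{defq}, let $G$ be analytic in a neighborhood of $\overline\D$, with
\begin{equation}\label{interp}
G(0)=\frac12,\qquad G(\xi_l)=-\frac{A_l}{\Lambda_l},\quad 0\leq l\leq n .
\end{equation}
Put $f_\varepsilon(z)=\varepsilon\,G(z)/\Pi((1-\varepsilon)z)$. Then $q_n[f_\varepsilon]\to q$ as $\varepsilon\to0+$.
\end{prop}

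\begin{proof}
Since $f_\varepsilon(0)=\varepsilon/2$, the polynomial $q_n[f_\varepsilon]$ minimizes the convex function
\[
F_\varepsilon(P)=\frac{\|1-Pf_\varepsilon\|_p^p-1}{\varepsilon}=\frac1\varepsilon\int\Psi(-Pf_\varepsilon)\,dm-\frac p2\Re P(0),\qquad P\in\PP_n .
\]
Split $\T$ into $n+1$ arcs, the $l$-th of them consisting of the points nearest to $\xi_l$. On that arc put $\zeta=\xi_le^{i\varepsilon x}$, with $|\varepsilon x|\leq\pi$. Then $dm=\varepsilon\,dx/(2\pi)$, and $|f_\varepsilon(\zeta)|\leq C/(1+|x|)$ with $C$ independent of $\varepsilon\leq1/2$. For fixed $x$,
\[
f_\varepsilon(\xi_le^{i\varepsilon x})\longrightarrow\frac{G(\xi_l)}{\Pi_l(\xi_l)(1-ix)}=-\frac{A_l}{q(\xi_l)(1-ix)} .
\]
By dominated convergence, $F_\varepsilon(P)\to F(P)$, where
\[
F(P)=\frac1{2\pi}\sum_{l=0}^n\int_\R\Psi\Big(\frac{P(\xi_l)}{q(\xi_l)}\,\frac{A_l}{1-ix}\Big)\,dx-\frac p2\Re P(0).
\]
The function $F$ is strictly convex, because $P$ is determined by its values at the $\xi_l$. By \eqref{dPsi} and \eqref{reproducing}, for every $P\in\PP_n$,
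\[
\frac{d}{dt}\Big|_{t=0}F(q+tP)=\frac p2\Re\Big(\sum_{l=0}^n\Lambda_l\frac{P(\xi_l)}{q(\xi_l)}-P(0)\Big)=0 .
\]
So $q$ is the minimizer of $F$, and the minimizers of $F_\varepsilon$ converge to it.
\end{proof}

\begin{coro}\label{cor:zeros}
Suppose that $\alpha=\arg\Lambda(A)\neq0$ for some $A\neq0$. Then for every $n\geq1$ and every $w$ with $|w|>\cos\alpha$ there is a polynomial $f$, with no zeros in $\overline\D$, such that $q_n[f](w)=0$.
\end{coro}

\begin{proof}
Take $\xi_0=e^{-i\alpha}$, $A_0=A$, and $\xi_1=e^{i\alpha}$, $A_1=\overline A$. These points are distinct because $0<|\alpha|<\pi/2$. We have
\[
\Lambda_0(1-\overline{\xi_1}z)+\Lambda_1(1-\overline{\xi_0}z)=2|\Lambda(A)|\,(\cos\alpha-z).
\]
If $n=1$, this is $q$. If $n\geq2$, fix any further points $\xi_2,\dots,\xi_n$ and let $A_2,\dots,A_n\to0$. Then $q$ tends to the polynomial above multiplied by $\prod_{l\geq2}(1-\overline{\xi_l}z)$. In either case, by Hurwitz's theorem, we can choose the data so that $q$ has a zero of modulus less than $|w|$.

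The values in \eqref{interp} are non-zero, so we can take $G=e^g$ with $g$ an interpolating polynomial. By Proposition~\ref{prop:limit}, for small $\varepsilon$ the polynomial $q_n[f_\varepsilon]$ has a zero of modulus less than $|w|$. The function $f_\varepsilon$ is analytic and non-zero in a neighborhood of $\overline\D$. Hence a Taylor polynomial of $f_\varepsilon$ of high degree has no zeros in $\overline\D$, and its OPA still has a zero of modulus less than $|w|$. Now apply Lemma~\ref{lem:dilate}.
\end{proof}

It remains to find an $A$ for which $\Lambda(A)$ is not real. The integral \eqref{defLambda} can be computed on the line $\Re A=-1$.

\begin{lema}\label{lem:Lambda}
For $b>0$ we have $\Lambda(-1+ib)=(1-ib)\big(1+iT_p(b)\big)$.
\end{lema}

\begin{proof}
For $A=-1+ib$ and $k=A/(1-ix)$ we have $k=-(b+i)/(x+i)$ and $1+k=(x-b)/(x+i)$. Hence
\[
Q(k)=-(b+i)\Big(\frac{|x-b|^{p-2}(x-b)}{(1+x^2)^{p/2}}-\frac1{x+i}\Big).
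\]
Let $J(b)$ be the integral over $\R$ of the function in parentheses, which is $O(x^{-2})$. For $b=0$ its real part is odd and its imaginary part is $1/(1+x^2)$, so $J(0)=i\pi$. By Fubini's theorem,
\[
J(b)-J(0)=-(p-1)\int_0^b\int_\R\frac{|x-s|^{p-2}}{(1+x^2)^{p/2}}\,dx\,ds .
\]
With $x=\tan\phi$ and $s=\tan\delta$, the inner integral becomes
\[
(\cos\delta)^{2-p}\int_{-\pi/2}^{\pi/2}|\sin(\phi-\delta)|^{p-2}\,d\phi=(1+s^2)^{p/2-1}\,\frac{\pi\kappa_p}{p-1}.
\]
Thus $J(b)=\pi(i-T_p(b))$, and $\Lambda(A)=-(b+i)J(b)/\pi$ has the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inside}]
By Lemma~\ref{lem:Lambda}, $\arg\Lambda(-1+ib)=\arctan T_p(b)-\arctan b$, which is non-zero for $p\neq2$. The assertion follows from Corollary~\ref{cor:zeros} and \eqref{defR}.
\end{proof}

The pointwise bound of Lemma~\ref{lem:sector} is too weak for Theorem~\ref{thm:asymp} when $p$ is close to $1$ or large. It can be improved on average, because the function $k$ in \eqref{identity} is analytic.

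\begin{lema}\label{lem:average}
There are constants $C_p$ such that
\[
\int|\Im Q(k)|\,dm\leq C_p\int\Re Q(k)\,dm
\]
for all $k\in H^p$ with $k(0)=0$. They can be chosen bounded for $1<p\leq2$, and with $C_p=(1+o(1))\sqrt{p/\log p}$ as $p\to\infty$.
\end{lema}

\begin{proof}
The existence of some $C_p$ follows from Lemma~\ref{lem:sector}. Below, $C$ denotes absolute constants. Write $1+k=te^{i\theta}$ with $t\geq0$. Then
\begin{align}
\Re Q&=(t^{p-1}-1)(t-1)+(t^{p-1}+t)(1-\cos\theta),\label{ReQ}\\
\Im Q&=(t^{p-1}-t)\sin\theta=(t^{p-2}-1)\Im k .\label{ImQ}
\end{align}
Both terms in \eqref{ReQ} are non-negative. Put $D=\int\Re Q\,dm$.

\emph{Let $1<p\leq2$.} By \eqref{ImQ}, $|\Im Q|\leq2|k|^2$ if $|k|\leq1/2$, and $|\Im Q|\leq1+t\leq5|k|$ otherwise. By \eqref{ReQ} and $k(0)=0$,
\[
\delta:=\|1+k\|_1-1=\int t(1-\cos\theta)\,dm\leq D .
\]
So it suffices to show that $\int\min(|k|^2,|k|)\,dm\leq C\delta$. If $\delta>1$, this follows from $\|k\|_1\leq2+\delta$.

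Let $\delta\leq1$. By the Riesz factorization, $1+k=(a_1+g_1)(a_2+g_2)$, where the $a_j$ are constants, $g_j\in H^2$, $g_j(0)=0$, and $|a_j+g_j|^2=|1+k|$ on $\T$. Then $|a_j|^2+\|g_j\|_2^2=1+\delta$ and $a_1a_2=1$. Hence $\|g_1\|_2^2+\|g_2\|_2^2\leq2\delta$. It follows that $k=k_1+k_2$, where
\[
k_1=g_1g_2,\quad\|k_1\|_1\leq\delta,\qquad k_2=a_2g_1+a_1g_2,\quad\|k_2\|_2^2\leq8\delta .
\]
The required bound follows from $\min(|k|^2,|k|)\leq2|k_1|+4|k_2|^2$.

\emph{Let $p$ be large.} Put $L=\log p$, $M=\sqrt p/L^2$, $a=(\log M)/p$ and $E=\{\zeta\in\T:t^{p-2}\leq M\}$. Outside $E$ we have $t-1\geq a$ and $t^{p-1}\geq M$. Since $\cos\theta+\sqrt{2a}\,|\sin\theta|\leq1+a$, it follows that
\begin{equation}\label{outsideE}
\Re Q\geq(1-M^{-1})\,t^{p-1}(a+1-\cos\theta)\geq(1-M^{-1})\sqrt{2a}\;|\Im Q|\quad\text{on }\T\setminus E.
\end{equation}
Here $2a=(1+o(1))L/p$. It remains to show that $\int_E|\Im Q|\,dm=o(\sqrt{p/L})\,D$.

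We first estimate $\Im k$. If $t\geq1$, then $t^{p-1}-1\geq(p-1)(t-1)$. If $t<1$, then $1-t^{p-1}\geq1-e^{-(p-1)(1-t)}$. In both cases
\[
(t^{p-1}-1)(t-1)\geq\tfrac14\min\big(p(t-1)^2,\,|t-1|\big).
\]
Write $\Re k=(t-1)-t(1-\cos\theta)=u_1+u_2$, where $u_1=t-1$ if $|t-1|\leq1/p$ and $u_1=0$ otherwise. By \eqref{ReQ},
\[
\|u_1\|_2^2\leq4D/p,\qquad\|u_2\|_1\leq4D .
\]
As $k(0)=0$, we have $\Im k=\widetilde u_1+\widetilde u_2$, where the tilde denotes the conjugate function. Now $\|\widetilde u_1\|_2\leq\|u_1\|_2$, and Kolmogorov's inequality gives $m\{|\widetilde u_2|>s\}\leq C\|u_2\|_1/s$ for $s>0$; see \cite[Chapter III]{Ga}. Consequently,
\begin{equation}\label{conj}
\int\min(|\Im k|,1/p)^2\,dm\leq\frac{CD}p,\qquad m\{|\Im k|>s\}\leq\frac{CD}s\quad\text{for }s\geq\frac1p .
\end{equation}

On $E$ put $y=|t^{p-2}-1|$. There $y\leq M$ and $|\Im k|\leq t\leq2$. Moreover $y\leq|t^{p-1}-1|$, and $y\leq pM|t-1|$ by the mean value theorem. So $y^2\leq pM\Re Q$ on $E$. By \eqref{ImQ}, the Cauchy--Schwarz inequality and \eqref{conj},
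\begin{align*}
\int_E|\Im Q|\,dm&\leq\int_Ey\min(|\Im k|,1/p)\,dm+M\int_{1/p}^2m\{|\Im k|>s\}\,ds\\
&\leq C\sqrt M\,D+CMLD\leq C\,\frac{\sqrt p}{L}\,D .
\end{align*}
Together with \eqref{outsideE}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The upper bound in i) follows from Theorem~\ref{thm:disk}, since $2\sqrt{p-1}/p=\sqrt{1-(1-2/p)^2}$. The function $p\mapsto T_p(1)$ has a continuous positive derivative on $[1,\infty)$ and equals $1$ at $p=2$. Hence $|\arctan T_p(1)-\pi/4|\geq c'|1-2/p|$ with an absolute $c'>0$. The lower bound in i) now follows from $\rho_p\leq R_p(1)$.

Next let $w\in\Z_p$, $0<w<1$, and put $\lambda=1/(1+w\zeta)$. On $\T$ we have $\Re\lambda\geq1/(1+w)$ and $|\Im\lambda|\leq w/(1-w^2)$. Take the real part of \eqref{identity} and use Lemma~\ref{lem:average}. With $D=\int\Re Q(k)\,dm>0$, we get
\[
\frac D{1+w}\leq\int\Re\lambda\,\Re Q(k)\,dm=\int\Im\lambda\,\Im Q(k)\,dm\leq\frac{w\,C_p\,D}{1-w^2}.
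\]
Therefore $\rho_p\geq1/(1+C_p)$. This proves ii) and the lower estimate in iii).

For the upper estimate in iii), fix $\eta>0$ and put
\[
b=\sqrt{(1+2\eta)(\log p)/p},\qquad b'=\sqrt{(1+\eta)(\log p)/p}.
\]
Since $\kappa_p\sim\sqrt{2p/\pi}$, for large $p$ we have
\[
T_p(b)\geq\kappa_p\,(b-b')\,(1+b'^{\,2})^{p/2-1}\geq p^{(1+\eta)/2}.
\]
By Theorem~\ref{thm:inside}, $\rho_p\leq R_p(b)\leq b+1/T_p(b)=(1+o(1))\,b$. It remains to let $\eta\to0$.
\end{proof}

\section{The exact radius for $p=4$}\label{sec:four}

In this section $p=4$ and $w_0=\sqrt{7/8}$. The function $Q$ is now a polynomial in $k$ and $\overline k$:
\begin{equation}\label{Q4}
Q(k)=k^2+|k|^2\big(2+2k+\overline k+|k|^2\big).
\end{equation}
The integrand in \eqref{identity} need not have positive real part when $w=w_0$. We correct it by an analytic term whose integral is zero.

\begin{prop}\label{prop:four}
If $k\in H^4$, $k\not\equiv0$ and $k(0)=0$, then
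\[
\Re\int\frac{Q(k(\zeta))}{1+w_0\zeta}\,dm(\zeta)>0 .
\]
\end{prop}

\begin{proof}
Put $\lambda=1/(1+w_0\zeta)$ and $v=\lambda-8$. The map $\zeta\mapsto v$ takes $\overline\D$ conformally onto the disk $|v|\leq\sqrt{56}$, and it takes $0$ to $-7$. Define the rational function
\[
\ell=8+\frac v2+\frac{28}v .
\]
On $\T$ we have $\overline v=56/v$, and therefore
\begin{equation}\label{ell}
\ell=\Re\lambda>0,\qquad|\lambda|^2=16\ell-8 .
\end{equation}
Next define
\[
\chi=(\ell-1)^2\,\frac{2v}{(16-v)(7+v)},\qquad\psi=\frac{3\lambda}4-\frac\ell2+\chi .
\]
At $v=0$ both $\chi$ and $\ell/2$ have a simple pole with principal part $14/v$, so these poles cancel in $\psi$. The point $v=16$ lies outside the disk. Thus the only singularity of $\psi$ in $\overline\D$ is a simple pole at $\zeta=0$. Since $k^2\in H^2$ has a zero of order at least two there,
\[
\int\lambda k^2\,dm=\int\psi k^2\,dm=0 .
\]
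By \eqref{Q4}, the real part in the statement equals $\int S\,dm$, where
\[
S=\ell|k|^4+|k|^2\Re(\beta k)+2\ell|k|^2+\Re(\psi k^2),\qquad\beta=2\lambda+\overline\lambda=\lambda+2\ell .
\]
We complete the square, using $2(\Re(\beta k))^2=|\beta|^2|k|^2+\Re(\beta^2k^2)$:
\[
S=\ell\Big(|k|^2+\frac{\Re(\beta k)}{2\ell}\Big)^2+\Big(2\ell-\frac{|\beta|^2}{8\ell}\Big)|k|^2+\Re\Big(\Big(\psi-\frac{\beta^2}{8\ell}\Big)k^2\Big).
\]
On $\T$ we have $|\beta|^2=|\lambda|^2+8\ell^2$ and $\beta^2=6\ell\lambda+4\ell^2-|\lambda|^2$. Put $\sigma=(\ell-1)^2/\ell$. Then \eqref{ell} gives
\[
2\ell-\frac{|\beta|^2}{8\ell}=\sigma,\qquad\frac{\beta^2}{8\ell}=\frac{3\lambda}4-\frac\ell2+\sigma .
\]
Hence
\begin{equation}\label{Sbound}
S\geq\big(\sigma-|\chi-\sigma|\big)\,|k|^2\quad\text{on }\T .
\end{equation}
Finally, on $\T$,
\[
\Re\frac{(16-v)(7+v)}{2v}=\Re\Big(\frac{56}v+\frac92-\frac v2\Big)=\frac{9+\Re v}2=\frac{\ell+1}2 .
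\]
So, except at the two points where $\ell=1$,
\[
\Re\frac1\chi=\frac{\ell+1}{2(\ell-1)^2}>\frac1{2\sigma},
\]
which is equivalent to $|\chi-\sigma|<\sigma$. By \eqref{Sbound}, $S>0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Lemma~\ref{lem:identity} and Proposition~\ref{prop:four}, $w_0\notin\Z_4$. By Lemma~\ref{lem:dilate}, $\Z_4$ then contains no point with $|w|\leq w_0$.

For the converse we compute $\Lambda$. The function $e(x)=1/(1-ix)$ satisfies
\[
\int_\R e^2\,dx=0,\qquad\int_\R|e|^2\,dx=\pi,\qquad\int_\R|e|^2e\,dx=\int_\R|e|^4\,dx=\frac\pi2 .
\]
So \eqref{Q4} gives
\[
\Lambda(A)=|A|^2\Big(2+A+\frac{\overline A}2+\frac{|A|^2}2\Big).
\]
In particular,
\begin{equation}\label{bestA}
\Lambda(A)=7+i\sqrt7\qquad\text{for}\quad A=\frac{-3+i\sqrt7}2 .
\end{equation}
The cosine of the argument of this number is $w_0$, and Corollary~\ref{cor:zeros} completes the proof.
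\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $p=4$, $w_0=\sqrt{7/8}$, and
\[
f^{(s)}(z)=\frac{7-18w_0z+14z^2}{1-2w_0sz+s^2z^2},\qquad0<s<1 .
\]
We claim that the zero of $q_1[f^{(s)}]$ tends to $w_0=0.9354\ldots$ as $s\to1$.

Take $A_0=A$ from \eqref{bestA}, $A_1=\overline A$, $\xi_0=(\sqrt7-i)/\sqrt8$ and $\xi_1=\overline{\xi_0}$. In \eqref{defq} we get $\Pi(z)=1-2w_0z+z^2$ and $q(z)=14(1-z/w_0)$. The real polynomial $G(z)=(7-18w_0z+14z^2)/14$ satisfies
\[
G(0)=\frac12,\qquad G(\xi_0)=\frac{7-5i\sqrt7}{56}=-\frac{A}{\Lambda(A)},
\]
so \eqref{interp} holds. With $\varepsilon=1-s$, the function $f^{(s)}$ is a constant multiple of $f_\varepsilon$. Multiplying $f$ by a non-zero constant does not move the zeros of its OPAs, so the claim follows from Proposition~\ref{prop:limit}.
\end{example}

\begin{example}
All the zeros of an OPA can lie in $\D$ at the same time. Let $p\neq2$, and use Theorem~\ref{thm:inside} to choose a polynomial $f$, with no zeros in $\overline\D$, such that $q_1[f](z)=a(z-w)$ and $|w|<1$. Put $g(z)=f(z^n)$. By uniqueness, $q_n[g]$ is invariant under the rotation $z\mapsto e^{2\pi i/n}z$, so it is a polynomial in $z^n$. The map $z\mapsto z^n$ preserves $m$, and hence
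\[
q_n[g](z)=a(z^n-w).
\]
Its $n$ zeros have modulus $|w|^{1/n}<1$.
\end{example}

\begin{example}
When $p$ is an even integer, $T_p$ is a polynomial. For $p=6$ we have $\kappa_6=15/8$ and $T_6(1)=7/2$, so Theorems \ref{thm:inside} and \ref{thm:disk} give
\[
0.745\ldots=\frac{\sqrt5}3\leq\rho_6\leq\frac9{\sqrt{106}}=0.874\ldots
\]
For $p=4$ we have $T_4(b)=(3b+b^3)/2$, and $R_4(b)$ is smallest at $b=\sqrt2$. The same two theorems then give $\sqrt{3/4}\leq\rho_4\leq\sqrt{8/9}$. Comparing with Theorem~\ref{thm:four}, we see that neither general bound is attained at $p=4$.
\end{example}

\end{document}
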